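\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\Large\textbf{An elliptic proof of global existence\\ for the $p$-Sobolev flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{MSC2020---} Primary: 35K92, 35B65. Secondary: 35B45, 35D30.

\begin{abstract}
We give a short proof of the theorem of Kuusi, Misawa and Nakamura that the $p$-Sobolev flow has a global positive weak solution with locally H\"older continuous gradient. The solution is constructed directly by a normalized implicit scheme, which satisfies a one-sided bound for the $p$-Laplacian. This bound reduces positivity and regularity to two classical facts about the elliptic $p$-Laplacian. The proof needs no extinction argument, no expansion of positivity and no parabolic regularity theory.
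\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\ge 3$ and $2\le p<n$, and define $q$ by $q+1=\frac{np}{n-p}$. Given a smooth bounded domain $\Omega\subset\mathbb{R}^n$, write $\Omega_T:=\Omega\times(0,T)$ for $0<T\le\infty$. The \emph{$p$-Sobolev flow} is the problem
\begin{equation}\label{pS}
\begin{cases}
\,\partial_t(|u|^{q-1}u)-\Delta_pu=\lambda(t)|u|^{q-1}u &\text{in }\Omega_\infty,\\
\,\|u(t)\|_{L^{q+1}(\Omega)}=1 &\text{for all }t>0,\\
\,u=0 &\text{on }\partial\Omega\times(0,\infty),\\
\,u(\cdot,0)=u_0 &\text{in }\Omega,
\end{cases}
\end{equation}
where $\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. The multiplier $\lambda(t)$ is an unknown, determined by the volume constraint in the second line. For $p=2$ this is the Yamabe flow on a Euclidean domain.

The purpose of this paper is to give a simpler proof of the following result of Kuusi, Misawa and Nakamura \cite[Theorem 1.1]{KMN2}.

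\begin{thm}\label{mainthm}
Let $u_0\in W^{1,p}_0(\Omega)$ be positive and bounded, with $\|u_0\|_{L^{q+1}(\Omega)}=1$. Then \eqref{pS} has a global weak solution $u$ which is positive in $\Omega_\infty$ and obeys the bound
\begin{equation}\label{supbound}
\|u(t)\|_{L^\infty(\Omega)}\le \exp\Big(\frac tq\int_\Omega|\nabla u_0|^p\,dx\Big)\|u_0\|_{L^\infty(\Omega)}\qquad\text{for all }t\ge0.
\end{equation}
Both $u$ and $\nabla u$ are locally H\"older continuous in $\Omega_\infty$.
\end{thm}

The statement in \cite{KMN2} calls $u$ bounded in $\Omega_\infty$. What is proved there, as here, is that the bound and the integrability conditions on $u$ hold in every $\Omega_T$ with $T<\infty$; see \cite[Propositions 4.1 and 5.1]{KMN2}. This is the only tenable reading, since in a ball no solution is bounded uniformly in time (Appendix~\ref{app}).

\smallskip

The proof in \cite{KMN2} starts from a solution of the unconstrained equation $\partial_sv^q=\Delta_pv$, constructed in \cite{NM}. This solution is shown to vanish in finite time, and a nonlinear change of time and amplitude turns it into a solution of \eqref{pS}. Positivity comes from an expansion of positivity, which rests on De Giorgi iterations in intrinsic cylinders and on Harnack chains. Regularity is taken from \cite{KMN1}, where it is reduced to the H\"older and Schauder theories of the parabolic $p$-Laplacian. The scaling method is developed further in \cite{MN}, and general forms of the parabolic tools are now available in \cite{BDGLS1,BDGLS2}.

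Our proof is built on the single inequality
\begin{equation}\label{BC}
\Delta_pu\le\frac{u^q}{\gamma t},\qquad\gamma:=1-\frac{p-1}{q}\in(0,1).
\end{equation}
We construct $u$ by a time discretization in which each step is a convex minimization followed by a normalization. The volume constraint then holds exactly, and \eqref{BC} follows by induction. By \eqref{BC} the time slices of $u$ are elliptic supersolutions, so the strong maximum principle gives positivity. A reader who accepts the parabolic regularity theory used in \cite{KMN1,KMN2} may stop at this point. However, \eqref{BC} also lets us dispense with that theory. Two barriers show that $u$ is continuous, and one energy estimate then shows that $\partial_tu$ is locally integrable to every power. The elliptic $C^{1,\alpha}$ estimate, applied at each time, finishes the proof.

\smallskip

Several ingredients have a history. Inequality \eqref{BC} is a form of the B\'enilan--Crandall estimate \cite{BC}; see \cite{SV} for the unconstrained doubly nonlinear equation and \cite{BF} for its role in fast diffusion. Our scheme is a shifted version of the inverse iteration studied by Hynd and Lindgren \cite{HL} and Ercole \cite{Er}, along which the Rayleigh quotient is known to decrease. The passage to the limit is in the spirit of Alt and Luckhaus \cite{AL}. For $p=2$, integral estimates for the curvature, that is, for the time derivative, are used by Schwetlick and Struwe \cite{SS} and by Jin and Xiong \cite{JX}. Lee, Lian, Yun and Zhang \cite{LLYZ} pass from a bound on $\partial_tu$ to gradient regularity through elliptic theory for the equation $\partial_tu=\Delta_pu$; they obtain the bound by the Bernstein method. Absorbing a gradient term by means of small oscillation is a classical device of Ladyzhenskaya and Ural'tseva \cite{LU}.

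\smallskip

Section~\ref{sec:prelim} contains the definition of a solution and the two elliptic theorems that we quote. The scheme is studied in Section~\ref{sec:scheme}, and existence and positivity are proved in Section~\ref{sec:exist}. Section~\ref{sec:time} treats the time derivative, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{mainthm}. Appendix~\ref{app} is not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $B_\rho$ for a ball of radius $\rho$, and $a_+:=\max\{a,0\}$. Throughout, $E_0:=\|\nabla u_0\|_p^p$ and $\gamma$ is as in \eqref{BC}. The field $A(\xi):=|\xi|^{p-2}\xi$ satisfies the elementary inequalities
\begin{equation}\label{alg}
\begin{aligned}
|A(\xi)-A(\eta)|&\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta|,\\
(A(\xi)-A(\eta))\cdot(\xi-\eta)&\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\ge c|\xi-\eta|^p
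\end{aligned}
\end{equation}
with positive constants $c$ and $C$ depending only on $p$. We use the notion of solution of \cite[Definition 2.2]{KMN2}.

\begin{dfn}[Weak solution]
A function $u$ is a \emph{global weak solution} of \eqref{pS} if the following hold for every $T<\infty$.
\begin{enumerate}[(D1)]
\item $u\in L^\infty(0,T;W^{1,p}(\Omega))$ and $\partial_t(|u|^{q-1}u)\in L^2(\Omega_T)$.
\item The differential equation in \eqref{pS} holds in the sense of distributions in $\Omega_T$, for some $\lambda\in L^1_{\mathrm{loc}}(0,T)$.
\item $\|u(t)\|_{q+1}=1$ for all $t\in(0,T)$.
\item $u(t)\in W^{1,p}_0(\Omega)$ for a.e.\ $t$, and $u(t)\to u_0$ in $W^{1,p}(\Omega)$ as $t\searrow0$.
\end{enumerate}
\end{dfn}

Beyond textbook analysis, the proof uses only the next two results. The first is the usual consequence of Trudinger's weak Harnack inequality \cite{Tr}. The second is due to DiBenedetto \cite{DB}; any integrability exponent larger than $n$ would do in it, see \cite{AZ}.

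\begin{thm}[Strong maximum principle]\label{SMP}
Let $w\in W^{1,p}(\Omega)$ be bounded, nonnegative and not identically zero. If $\Delta_pw\le Cw^{p-1}$ weakly in $\Omega$ for some constant $C$, then $w$ has a positive essential infimum on each compact subset of $\Omega$.
\end{thm}

\begin{thm}[Elliptic gradient estimate]\label{C1a}
There is $\alpha=\alpha(n,p)\in(0,1)$ with the following property. If $w\in W^{1,p}(B_{2\rho})$ and $\|w\|_{L^\infty(B_{2\rho})}+\|\Delta_pw\|_{L^{3n}(B_{2\rho})}\le M$, then
\[
\|w\|_{C^{1,\alpha}(\overline{B_\rho})}\le C(n,p,\rho,M).
\]
\end{thm}

We also record two forms of the weak comparison principle.

\begin{lem}[Comparison]\label{comp}
Let $U\subset\mathbb{R}^n$ be bounded and open, and let $h,b>0$.
\begin{enumerate}[(i)]
\item Let $\Phi(s)=s$ or $\Phi(s)=|s|^{q-1}s$. Let $v,w\in W^{1,p}(U)\cap L^{q+1}(U)$ with $(v-w)_+\in W^{1,p}_0(U)$. If $\Phi(v)-h\Delta_pv\le\Phi(w)-h\Delta_pw$ in $U$, then $v\le w$.
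\item Let $v,w\in L^p(0,T;W^{1,p}(U))$ have time derivatives and $p$-Laplacians in $L^2(U\times(0,T))$. Suppose that $v\le w$ at $t=0$ and that $(v-w)_+(t)\in W^{1,p}_0(U)$ for a.e.\ $t$. If $b\,\partial_t(v-w)\le\Delta_pv-\Delta_pw$ a.e.\ on $\{v>w\}$, then $v\le w$.
\end{enumerate}
\end{lem}

\begin{proof}
Test with $(v-w)_+$ and use \eqref{alg}. This gives $\int_U(\Phi(v)-\Phi(w))(v-w)_+\,dx\le0$ in case (i), and $\frac{d}{dt}\int_U(v-w)_+^2\,dx\le0$ in case (ii).
\end{proof}

\section{Normalized Implicit Scheme}\label{sec:scheme}

Fix a time step $h\in(0,1]$.

\begin{lem}[Construction and energy estimates]\label{scheme}
There are nonnegative functions $u_k\in W^{1,p}_0(\Omega)$ and numbers $\lambda_k$, $k\ge1$, such that
\begin{equation}\label{disc}
u_k^q-h\Delta_pu_k=(1+h\lambda_k)u_{k-1}^q,\qquad\|u_k\|_{q+1}=1.
\end{equation}
With $E_k:=\|\nabla u_k\|_p^p$, they satisfy
\begin{gather}
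E_k\le\lambda_k\le E_{k-1},\qquad\|u_k\|_\infty\le e^{E_0kh/q}\|u_0\|_\infty,\label{interlace}\\
\int_\Omega(u_k^q-u_{k-1}^q)(u_k-u_{k-1})\,dx\le\frac hp(E_{k-1}-E_k).\label{dissip}
\end{gather}
\end{lem}

\begin{proof}
Given $u_{k-1}$, minimize the convex, continuous and coercive functional
\[
J(w):=\frac hp\|\nabla w\|_p^p+\frac1p\|w\|_{q+1}^p-\int_\Omega u_{k-1}^qw\,dx
\]
over $W^{1,p}_0(\Omega)$. Since $J(|w|)\le J(w)$, and $J(su_{k-1})<0$ for small $s>0$, there is a minimizer $w\ge0$ with $w\not\equiv0$. Its Euler--Lagrange equation is \eqref{disc}, with $u_k:=w/\|w\|_{q+1}$ and $1+h\lambda_k:=\|w\|_{q+1}^{1-p}$.

By H\"older's inequality, $\int_\Omega u_{k-1}^qu_k\,dx$ and $\int_\Omega u_k^qu_{k-1}\,dx$ are at most $1$. Testing \eqref{disc} with $u_k$ therefore gives $E_k\le\lambda_k$. Testing with $u_k-u_{k-1}$ gives
\[
\int_\Omega(u_k^q-u_{k-1}^q)(u_k-u_{k-1})\,dx+h\int_\Omega A(\nabla u_k)\cdot\nabla(u_k-u_{k-1})\,dx\le0.
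\]
By convexity the second integral is at least $(E_k-E_{k-1})/p$. This proves \eqref{dissip}, and in particular $E_k\le E_{k-1}$. Testing with $u_{k-1}$ now gives $\lambda_k\le E_k^{1-1/p}E_{k-1}^{1/p}\le E_{k-1}$. Finally, comparison with a constant yields $u_k^q\le(1+hE_0)\|u_{k-1}\|_\infty^q$.
\end{proof}

By \eqref{disc}, $\Delta_pu_k$ is a bounded function for $k\ge1$. The next lemma is the key to the proof.

\begin{lem}[Discrete B\'enilan--Crandall inequality]\label{discBC}
For all $k\ge1$,
\[
h\Delta_pu_k\le\theta_ku_k^q,\qquad\text{where}\quad\theta_k:=\frac1{1+\gamma(k-1)}\le\frac1{\gamma k}.
\]
\end{lem}

\begin{proof}
The case $k=1$ is clear from \eqref{disc}. Let $k\ge2$, assume the claim for $k-1$, and define $c>0$ by $(1-\theta_k)c^q=1+h\lambda_k$. Since $\lambda_k\ge0$ and $0<\gamma<1$,
\[
c^{p-1-q}=c^{-\gamma q}\le(1-\theta_k)^\gamma\le1-\gamma\theta_k=\theta_k/\theta_{k-1}.
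\]
The induction hypothesis thus gives
\[
(cu_{k-1})^q-h\Delta_p(cu_{k-1})\ge(c^q-c^{p-1}\theta_{k-1})u_{k-1}^q\ge(1+h\lambda_k)u_{k-1}^q.
\]
Hence $u_k\le cu_{k-1}$ by Lemma~\ref{comp}(i), and
\[
h\Delta_pu_k=u_k^q-(1-\theta_k)(cu_{k-1})^q\le\theta_ku_k^q.\qedhere
\]
\end{proof}

\section{Global Existence and Positivity}\label{sec:exist}

\begin{prop}[Global existence]\label{exist}
There is a nonnegative global weak solution $u$ of \eqref{pS} which satisfies \eqref{supbound} and, a.e.\ in $\Omega_\infty$, \eqref{BC}. Its multiplier $\lambda$ is nonincreasing with values in $[0,E_0]$, and $\lambda(t)=\|\nabla u(t)\|_p^p\le E_0$ for a.e.\ $t$.
\end{prop}

\begin{proof}
Put $u_h(t):=u_k$ and $\lambda_h(t):=\lambda_k$ for $(k-1)h<t\le kh$, and $u_h(t):=u_0$ for $t\le0$. Let $z_h$ be the piecewise affine function of $t$ with $z_h(kh)=u_k^q$. Then \eqref{disc} reads
\begin{equation}\label{approx}
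\partial_tz_h-\Delta_pu_h=\lambda_h\,u_h^q(\cdot-h).
\end{equation}
Fix $T<\infty$. By \eqref{interlace}, $u_h\le M:=e^{E_0(T+1)/q}\|u_0\|_\infty$ in $\Omega_T$. For $a,b\in[0,M]$ we have $|a^q-b^q|^2\le qM^{q-1}(a^q-b^q)(a-b)$, so summing \eqref{dissip} gives
\begin{equation}\label{zt}
\iint_{\Omega_T}|\partial_tz_h|^2\,dxdt\le\frac qpM^{q-1}E_0.
\end{equation}
In particular, $u_h^q(t)$ and $u_h^q(t-h)$ differ from $z_h(t)$ by $O(\sqrt h)$ in $L^2(\Omega)$, uniformly on $[0,T]$. Moreover, $z_h(t)$ is bounded in $W^{1,p}_0(\Omega)$. By the theorems of Rellich and Arzel\`a--Ascoli, along a sequence $h\to0$ the functions $z_h$ converge in $C([0,T];L^2(\Omega))$ for every $T$. Call the limit $u^q$, where $u\ge0$.

Since $|a-b|^q\le|a^q-b^q|$, we have $u_h(t)\to u(t)$ in $L^{2q}(\Omega)$ uniformly on $[0,T]$, and $u\in C([0,T];L^{2q}(\Omega))$ with $u(0)=u_0$. This gives (D3) and \eqref{supbound}. It also gives $u(t)\in W^{1,p}_0(\Omega)$ and $\|\nabla u(t)\|_p\le\|\nabla u_0\|_p$ for every $t$. Together with \eqref{zt} we obtain (D1). As $t\searrow0$, $u(t)\to u_0$ weakly in $W^{1,p}_0(\Omega)$, and by the last inequality and uniform convexity the convergence is strong. This is (D4).

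By \eqref{approx} and \eqref{zt}, $\Delta_pu_h$ is bounded in $L^2(\Omega_T)$. Hence, by \eqref{alg},
\begin{equation}\label{cauchy}
c\iint_{\Omega_T}|\nabla u_h-\nabla u_{h'}|^p\,dxdt\le\|\Delta_pu_h-\Delta_pu_{h'}\|_{L^2(\Omega_T)}\|u_h-u_{h'}\|_{L^2(\Omega_T)}\to0
\end{equation}
as $h,h'\to0$ along the sequence. Thus $\nabla u_h\to\nabla u$ in $L^p(\Omega_T)$. By \eqref{interlace}, $\lambda_h$ is nonincreasing with values in $[0,E_0]$, and
\[
\int_0^\infty\big|\lambda_h-\|\nabla u_h\|_p^p\big|\,dt\le h\sum_{k\ge1}(E_{k-1}-E_k)\le hE_0.
\]
So $\lambda_h\to\|\nabla u\|_p^p$ in $L^1(0,T)$, and the limit has a nonincreasing representative $\lambda$. Passing to the limit in \eqref{approx} gives (D2). Finally, Lemma~\ref{discBC} gives $\Delta_pu_h\le u_h^q/(\gamma t)$, and \eqref{BC} follows.
\end{proof}

From now on $u$ is this solution. Note that $\Delta_pu=\partial_tu^q-\lambda u^q\in L^2(\Omega_T)$. For a.e.\ $t$, the equation and \eqref{BC} therefore hold on the slice $\Omega\times\{t\}$ and may be tested with functions in $W^{1,p}_0(\Omega)$. We call such times \emph{regular}.

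\begin{prop}[Positivity]\label{pos}
The function $u$ has a positive essential infimum on each compact subset of $\Omega_\infty$.
\end{prop}

\begin{proof}
By \eqref{BC}, $\partial_tu^q\le(E_0+\frac1{\gamma t})u^q$. Hence
\[
u^q(t)\ge(t/T)^{1/\gamma}e^{-E_0T}u^q(T)\qquad\text{for }0<t\le T.
\]
Let $T$ be any regular time. Since $u(T)$ is bounded and $q>p-1$, \eqref{BC} gives $\Delta_pu(T)\le Cu(T)^{p-1}$. The volume constraint gives $u(T)\not\equiv0$. Now apply Theorem~\ref{SMP} to $u(T)$.
\end{proof}

\section{Estimates for the Time Derivative}\label{sec:time}

Fix a cylinder $Q_0\Subset\Omega_\infty$. By \eqref{supbound} and Proposition~\ref{pos}, $\partial_tu\in L^2(Q_0)$, and $\beta:=qu^{q-1}$ lies between two positive constants $b_0\le b_1$ in $Q_0$. Choose a constant $K$ such that $K\beta\ge(E_0+\frac1{\gamma t})u^q$ in $Q_0$. Put $w:=u-Kt$ and $f:=K\beta-\lambda u^q$. The equation and \eqref{BC} then give
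\begin{equation}\label{local}
\Delta_pu=\Delta_pw=\beta\,\partial_tw+f,\qquad\partial_tw\le0,\qquad0\le f\le b_1K\qquad\text{in }Q_0.
\end{equation}

\subsection{Continuity}

\begin{lem}[Vanishing oscillation]\label{cont}
At each point $(x_0,t_0)\in Q_0$, the essential upper and lower limits of $u$ coincide.
\end{lem}

\begin{proof}
Let $m$ and $m+\omega$ be the essential lower and upper limits of $w$ at $(x_0,t_0)$, and suppose that $\omega>0$. Let $0<\varepsilon<\omega$ and $b:=b_0/b_1$. For small $\rho>0$, \eqref{local} shows that
\[
W(x,t):=w\big(x_0+\rho x,\;t_0+b_1\rho^p(t-3)\big)-m
\]
satisfies, in $B_1\times[0,4]$,
\begin{equation}\label{W}
-\varepsilon\le W\le\omega+\varepsilon,\qquad\partial_tW\le0,\qquad\partial_tW\le\Delta_pW\le b\,\partial_tW+\varepsilon.
\end{equation}
Its essential lower and upper limits at the point $(0,3)$ are $0$ and $\omega$. We choose $\rho$ so that $t_0-3b_1\rho^p$ is a regular time. Then $W_0:=W(\cdot,0)$ satisfies $\Delta_pW_0\le\varepsilon$. The constants $\sigma$ and $N$ below do not depend on $\varepsilon$ or $\rho$.

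\medskip\noindent\textbf{Step 1: $W_0$ is large on a ball.}
Let $H\in W_0+W^{1,p}_0(B_1)$ solve $H-\Delta_pH=W_0$; it is the minimizer of $\int_{B_1}\big(\frac1p|\nabla H|^p+\frac12(H-W_0)^2\big)\,dx$. By Lemma~\ref{comp}(i),
\[
-\varepsilon\le H\le W_0+\varepsilon.
\]
Thus $|H|\le3\omega$ and $|\Delta_pH|=|H-W_0|\le3\omega$. By Theorem~\ref{C1a}, $|\nabla H|\le C(n,p,\omega)$ in $B_{1/2}$.

We compare $W$ with $V:=H+3\omega e^{-t}$. We have $W\le V$ at $t=0$. Since $W\le W_0$, we also have $(W-V)_+\le(W_0-H)_+\in W^{1,p}_0(B_1)$. On the set $\{W>V\}$,
\[
-\partial_tV=3\omega e^{-t}<W-H\le W_0-H=-\Delta_pV.
\]
So \eqref{W} and Lemma~\ref{comp}(ii) give $W\le V$. Taking the upper limit at $(0,3)$, we find $H(0)\ge\omega-3\omega e^{-3}\ge\frac34\omega$. By the gradient bound there is $\sigma=\sigma(n,p,\omega)\in(0,\frac12]$ such that
\[
W_0\ge H-\varepsilon\ge\frac\omega2-\varepsilon\qquad\text{in }B_\sigma.
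\]

\noindent\textbf{Step 2: A lower barrier.}
Let $\phi(x):=\frac\omega2(1-|x|^2/\sigma^2)^2$ in $B_\sigma$. Since $p\ge2$, the function
\[
\Delta_p\phi=|\phi'|^{p-2}\Big((p-1)\phi''+\frac{n-1}{|x|}\phi'\Big)
\]
is bounded, where primes denote radial derivatives. It is nonnegative near $\partial B_\sigma$, because $\phi'=0<\phi''$ on $\partial B_\sigma$. Hence $\Delta_p\phi\ge-bN\phi$ in $B_\sigma$ for some $N>0$. The function $\Psi:=e^{-Nt}\phi-\varepsilon(1+t/b)$ satisfies
\[
b\,\partial_t\Psi+\varepsilon=-bNe^{-Nt}\phi\le-bNe^{-(p-1)Nt}\phi\le\Delta_p\Psi.
\]
Moreover, $\Psi\le W$ at $t=0$ by Step 1, and $(\Psi-W)_+\le\phi\in W^{1,p}_0(B_\sigma)$. So \eqref{W} and Lemma~\ref{comp}(ii) give $\Psi\le W$ in $B_\sigma\times(0,4)$. Taking the lower limit at $(0,3)$, we find $\frac\omega2e^{-3N}\le\varepsilon(1+3/b)$. This is false for small $\varepsilon$.
\end{proof}

\subsection{Higher Integrability}

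Differentiating the equation in time produces a term that is quadratic in $\partial_tu$. Because $\Delta_pu$ is bounded above, this term can be integrated by parts. It can then be absorbed wherever the oscillation of $u$ is small.

\begin{lem}[Integrability of the time derivative]\label{Lr}
For every integer $r\ge2$ and every cylinder $B\times I\Subset\Omega_\infty$, we have $\partial_tu\in L^\infty(I;L^r(B))$.
\end{lem}

\begin{proof}
Let $Q\subset Q_0$ be a cylinder and let $\omega$ be the essential oscillation of $u$ on $Q$. We claim that, if $\omega$ is small enough in terms of $r$ and $Q_0$, then for every $\zeta\in C_0^\infty(Q)$ with $0\le\zeta\le1$,
\begin{equation}\label{gain}
\esssup_t\int|\partial_tu|^r\zeta^p\,dx+\iint|\partial_tu|^{r+1}\zeta^p\,dxdt\le C_\zeta\Big(1+\iint_Q|\partial_tu|^r\,dxdt\Big).
\end{equation}
By Lemma~\ref{cont}, every point of $Q_0$ lies in such a cylinder $Q$. Since $Q_0$ is arbitrary and $\partial_tu\in L^2_{\mathrm{loc}}(\Omega_\infty)$, the lemma follows from \eqref{gain} by induction on $r$.

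Let $\delta>0$ be so small that the time translates of $\supp\zeta$ by at most $\delta$ stay in $Q$. Write $\bar g(t):=g(t+\delta)$ and
\[
d:=\frac{\bar u-u}{\delta},\qquad D:=|\nabla u|+|\nabla\bar u|,\qquad\psi:=|d|^r\zeta^p.
\]
Omitting $dx$ and $dt$, we set
\begin{align*}
Y&:=\sup_t\int\psi, & G&:=\iint D^{p-2}|d|^{r-2}|\nabla d|^2\zeta^p, & L&:=\iint_{\supp\zeta}|d|^r,\\
P&:=\iint D^p\psi, & S&:=\iint(|\partial_tu|+|\partial_t\bar u|)\psi, & X&:=\iint D^{p-1}|\nabla\psi|.
\end{align*}
These quantities are finite, because $d$ is bounded for fixed $\delta$. Below, $C$ may depend on $r$, $Q_0$ and $u$, but not on $Q$, $\zeta$ or $\delta$. The constant $C_\zeta$ may depend on $\zeta$ as well.

\medskip\noindent\textbf{Step 1: The one-sided bound.}
By \eqref{local}, $|\partial_tu|\le C-\Delta_pu/b_0$ and $\Delta_pu\le C$ in $Q$. Test the first inequality with $\psi$ and the second with $(\esssup_Qu-u)\psi$, and do the same for $\bar u$. This gives
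\begin{equation}\label{SP}
S\le C(X+L),\qquad P\le C\omega(X+L).
\end{equation}
Expanding $\nabla\psi$ and using the inequalities of H\"older and Young, we also have
\begin{equation}\label{X}
X\le r\sqrt{GP}+C_\zeta P^{1-\frac1p}L^{\frac1p}\le r\sqrt{GP}+P+C_\zeta L.
\end{equation}

\noindent\textbf{Step 2: The energy estimate.}
Write $\bar u^q-u^q=\delta\,ad$ with $a:=q\int_0^1\big(s\bar u+(1-s)u\big)^{q-1}ds$. On $\supp\zeta$ we have $b_0\le a\le b_1$ and $|\partial_ta|\le C(|\partial_tu|+|\partial_t\bar u|)$. Subtracting the equations for $\bar u$ and $u$ gives
\[
\partial_t(ad)-\frac{\Delta_p\bar u-\Delta_pu}{\delta}=\bar\lambda\,ad+\frac{\bar\lambda-\lambda}{\delta}\,u^q.
\]
We test this with $|d|^{r-2}d\,\zeta^p$ up to an arbitrary time. For the first term we use
\[
|d|^{r-2}d\;\partial_t(ad)=\tfrac1r\,\partial_t(a|d|^r)+\tfrac{r-1}r\,|d|^r\partial_ta,
\]
and for the second we use \eqref{alg}. Since $\lambda$ is nonincreasing, $\int_0^\infty|\bar\lambda-\lambda|\,dt\le\delta E_0$. By H\"older's inequality in $x$, the last term therefore contributes at most $CY^{1-1/r}$. We arrive at
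\[
Y+G\le CS+CY^{1-\frac1r}+C_\zeta L+C_\zeta\iint D^{p-2}|d|^{r-1}|\nabla d|\,\zeta^{p-1}.
\]
The last integral is at most $G^{\frac12}P^{\frac12-\frac1p}L^{\frac1p}$ by H\"older's inequality. Hence Young's inequality yields
\begin{equation}\label{YG}
Y+G\le C(S+P)+C_\zeta(1+L).
\end{equation}

\noindent\textbf{Step 3: Absorption.}
Insert the bounds for $S$ and $X$ from \eqref{SP} and \eqref{X} into \eqref{YG}, and absorb $G$. This gives $Y+G\le CP+C_\zeta(1+L)$. Using \eqref{X} and \eqref{SP} once more, we get
\[
Y+X+S\le CP+C_\zeta(1+L),\qquad P\le C\omega P+C_\zeta(1+L).
\]
If $C\omega\le\frac12$, it follows that $Y+S\le C_\zeta(1+L)$. By Jensen's inequality, $L\le\iint_Q|\partial_tu|^r$. Finally, $d\to\partial_tu$ a.e.\ along a sequence $\delta\to0$, and Fatou's lemma gives \eqref{gain}.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{mainthm}}]
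Proposition~\ref{exist} provides a global weak solution $u$ satisfying \eqref{supbound}. Let $B_{2\rho}\times I\Subset\Omega_\infty$ be a cylinder. By Lemma~\ref{Lr},
\[
\Delta_pu=qu^{q-1}\partial_tu-\lambda u^q\in L^\infty\big(I;L^{3n}(B_{2\rho})\big).
\]
Theorem~\ref{C1a} gives $\|u(t)\|_{C^{1,\alpha}(\overline{B_\rho})}\le C$ for a.e.\ $t\in I$. We also have $\|u(t)-u(s)\|_{L^2(B_\rho)}\le C|t-s|^{1/2}$ for $s,t\in I$, so this bound holds for every $t\in I$. We apply the standard interpolation inequality
\[
\|g\|_{C^1(\overline{B_\rho})}\le C\|g\|_{C^{1,\alpha}(\overline{B_\rho})}^{1-\vartheta}\|g\|_{L^2(B_\rho)}^{\vartheta},\qquad\vartheta:=\frac{\alpha}{1+\alpha+n/2},
\]
to $g=u(t)-u(s)$ and obtain
\[
|u(x,t)-u(y,s)|+|\nabla u(x,t)-\nabla u(y,s)|\le C\big(|x-y|^\alpha+|t-s|^{\vartheta/2}\big)
\]
for $x,y\in B_\rho$ and $s,t\in I$. Thus $u$ and $\nabla u$ are locally H\"older continuous in $\Omega_\infty$. By Proposition~\ref{pos}, the continuous function $u$ is positive at every point of $\Omega_\infty$.
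\end{proof}

The proof used neither the smoothness of $\partial\Omega$ nor the strict positivity of $u_0$. The theorem therefore holds on every bounded domain and for all nonnegative data satisfying the other hypotheses.

\appendix

\section{Failure of a Uniform Bound in Time}\label{app}

It is noted in \cite{KMN1} that the flow has no stationary solution on a star-shaped domain. This has the following consequence.

\begin{prop}
If $\Omega$ is a ball, no nonnegative global weak solution of \eqref{pS} is bounded in $\Omega_\infty$.
\end{prop}

\begin{proof}
Suppose that $\tilde u$ is a bounded one. We first show that it is the solution $u$ of Proposition~\ref{exist}. Testing its equation with $\tilde u$ and using (D3) shows that its multiplier is $\|\nabla\tilde u(t)\|_p^p$. Undoing the transformation of \cite{KMN2}, put
\[
\Lambda(t):=\int_0^t\lambda\,d\tau,\qquad s(t):=\int_0^te^{-\gamma\Lambda}\,d\tau,\qquad v(s(t)):=e^{-\Lambda(t)/q}u(t),
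\]
and define $\tilde v$ from $\tilde u$ in the same way. Both functions solve $\partial_sv^q=\Delta_pv$ with the same initial and boundary values. As in \cite{AL}, test the difference of the equations with $\min\{1,(v-\tilde v)_+/\varepsilon\}$, let $\varepsilon\to0$, and then exchange $v$ and $\tilde v$. This shows that $v=\tilde v$ as long as both are defined. Since $u=v/\|v\|_{q+1}$ and $dt/ds=\|v\|_{q+1}^{-\gamma q}$, and likewise for $\tilde u$, we get $\tilde u=u$.

Next, $(a^q-b^q)(a-b)\ge c\,(a^{(q+1)/2}-b^{(q+1)/2})^2$ for $a,b\ge0$. Summing \eqref{dissip} over all $k$ and letting $h\to0$ therefore gives $\partial_tu^{(q+1)/2}\in L^2(\Omega_\infty)$. As $u$ is bounded, $\partial_tu^q\in L^2(\Omega_\infty)$. Choose regular times $t_j\to\infty$ with $\|\partial_tu^q(t_j)\|_2\to0$ and $\lambda(t_j)=\|\nabla u(t_j)\|_p^p$. Along a subsequence, $\lambda(t_j)\to\mu$ and $u(t_j)\to w$ in $L^r(\Omega)$ for all $r<\infty$. Then $\|w\|_{q+1}=1$, and $\mu>0$ by the Sobolev inequality. The gradients converge in $L^p(\Omega)$ by the argument for \eqref{cauchy}. Thus $w\in W^{1,p}_0(\Omega)$ is a bounded, nonnegative, nonzero solution of $-\Delta_pw=\mu w^q$. By the Pohozaev identity of Guedda and V\'eron \cite{GV}, a ball admits no such solution.
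\end{proof}

\end{document}
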